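\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\rs}{{\mathcal R}}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mon}[1]{\langle #1\rangle}

\begin{document}

\title[Linear systems of $\p^3$ through any number of points]
{On linear systems of $\p^3$ through eight multiple points and any number of smaller ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

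\begin{abstract}
We consider linear systems of surfaces of $\p^3$ through eight general
points of arbitrary multiplicities and any number of further general
points of multiplicity at most $m$. For every $m$ we determine the
dimension of all but finitely many such systems in standard form. The
case $m=0$ is a theorem of De Volder and Laface. When the degree exceeds
the largest multiplicity by a fixed multiple of $m$, we prove the
formula under a hypothesis which is optimal up to a constant and a
factor $\log 2m$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero.

We study the system $\ls=\ls_3(d,m_1,\ldots,m_r)$ of surfaces of degree
$d$ with multiplicities $m_1\geq\ldots\geq m_r$ at general points of
$\p^3$. Cremona transformations reduce the problem to systems in
standard form. For these, Laface and Ugaglia~\cite{lu} conjectured that
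speciality comes only from lines through two of the points and quadrics
through nine. De Volder and Laface~\cite{dl} proved this for $r\leq 8$,
where $\dim\ls$ equals the virtual dimension corrected by the
contribution of the lines. We call this number $\tilde v(\ls)$. For more
points there are results when all the multiplicities are at most
$5$~\cite{bbcs}, for nine points of multiplicity at most $8$ and some
homogeneous and quasi-homogeneous families~\cite{bdp}, and when $d$ is
large with respect to all the multiplicities~\cite{ah}.

Here the first eight multiplicities and the number of points are
unrestricted. Suppose $m_9\leq m$ and put $\kappa=4d-m_1-\ldots-m_8$. If
$\kappa=0$ the system is composed with a pencil of quadrics. Otherwise we
prove (theorem~\ref{main}) that
\[
\dim\ls=\max\{-1,\tilde v(\ls)\}
\]
with only finitely many exceptions for each $m$. Moreover there is an
absolute constant $C$ such that no exception satisfies
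\[
d-m_1\geq Cm,\qquad d\kappa\geq Cm^2,\qquad
(d-m_1)(d-m_2)\kappa\geq Cm^3\log 2m .
\]
This range allows $m$ to be of order $d/(\log d)^{1/3}$. The second
inequality is forced, up to the value of $C$, by the quadric through
nine points (example~\ref{quadric}). Without its logarithm, the third
would follow from the other two. We have not been able to remove the
logarithm, and we give no explicit bound for the exceptions with
$d-m_1<Cm$. The conjecture for nine points of unrestricted
multiplicities is not settled here.

The main idea is to degenerate a linear system to the sum of two others
in such a way that some multiple points break into two pieces, one for
each summand. The pieces are in general position and one of them may be
as small as we like. Thus both summands receive conditions of all sizes,
and these turn an approximate count into an exact one. Cutting a
multiple point into layers is the idea of the differential Horace
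method~\cite{ah}, developed by \'Evain~\cite{ev} and Ro\'e~\cite{ro}.
Monomial degenerations are used in~\cite{du}. The use of a node with a
variable weight, and of long thin sets of exponents, is inspired by
OpenAI's work on Nagata's conjecture and Seshadri constants~\cite{oa};
see the account in~\cite{lu2}.

Section 2 fixes the notation. Section 3 treats conditions of decreasing
size, and Section 4 produces them from multiple points. Section 5 gives
the further arguments needed when $d-m_1$ is small. The main theorem is
proved in Section 6, and Section 7 is an appendix with an estimate for
eight points.

\section{Preliminaries}

We put $m_i=0$ for $i>r$. Since $\ls$ is empty for $d<m_1$, we include
the opposite inequality in the following definition.

\begin{definition}
The system $\ls_3(d,m_1,\ldots,m_r)$ is in {\em standard form} if
$d\geq m_1\geq\ldots\geq m_r\geq 0$ and $2d\geq m_1+\ldots+m_4$.
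\end{definition}

For such a system let $e_i=d-m_i$, $t_{ij}=m_i+m_j-d$,
$\kappa=4d-\sum_{i\leq 8}m_i\geq 0$ and
\[
\tilde v(\ls)=\binom{d+3}{3}-\sum_i\binom{m_i+2}{3}
+\sum_{i<j,\ t_{ij}\geq 2}\binom{t_{ij}+1}{3}-1 .
\]
As $m_2+m_4\leq d$, only $t_{23}$ and the $t_{1j}$ can be positive.

\begin{theorem}[\cite{dl}]\label{eight}
If $\ls$ is in standard form and $r\leq 8$, then $\dim\ls=\tilde v(\ls)$.
\end{theorem}

For a finite set $S\subset\N^n$ let $\mon S$ be the span of the monomials
with exponents in $S$. We call $S$ a {\em staircase} if it is closed
under decreasing a coordinate. Examples are the {\em boxes}
$B=B(D_1,\ldots,D_n)=\{a: a_i<D_i \text{ for all } i\}$, the sets
$\eta B=\{a: a_i\leq\eta D_i \text{ for all } i\}$ with $0<\eta<1$, and
the {\em simplices} $\{a:\sum\omega_ia_i\leq c\}$ with all $\omega_i>0$.
For a staircase $S\subset B$ we have
\begin{equation}\label{corner}
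|S|>n\eta|B|\ \Longrightarrow\ \eta B\subset S ,
\end{equation}
since otherwise every $a\in S$ has a coordinate $a_i<\lfloor\eta D_i\rfloor$.

\begin{definition}
Let $V$ be a finite dimensional space of polynomials and let
$T_1,\ldots,T_r$ be staircases. Consider the map
$V\to\bigoplus\kk^{T_i}$ which takes the Taylor coefficients indexed by
$T_i$ at a point $q_i$, for general $q_1,\ldots,q_r$. We say that the
$T_i$ {\em kill} $V$, are {\em independent} on $V$, or have {\em maximal
rank} on $V$, if this map is injective, surjective, or one of the two.
Their {\em length} is $\sum|T_i|$.
\end{definition}

A point of multiplicity $\mu$ corresponds to $\Delta(\mu)=\{a:|a|<\mu\}$.
Simple points have maximal rank on any $V$. To prove maximal rank we may
add simple points until the length reaches $\dim V$, or discard
staircases as long as it stays at least $\dim V$, and then show that $V$
is killed.

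By semicontinuity we may also replace $V$ by a {\em limit}, that is, a
point in the closure of its orbit in a Grassmannian. For arbitrary
staircases we can use translations and the diagonal torus. For multiple
points we can use any automorphisms of $\kk^n$. Three cases will occur.
\begin{itemize}
\item[(a)] By Borel's fixed point theorem, every $V\subset\mon B$ has a
limit $\mon S$ with $S\subset B$ a staircase.
\item[(b)] The lowest monomials of the elements of $V$, for a monomial
order, span a limit of $V$ under the torus.
\item[(c)] For multiple points, (b) applies also to sections of a line
bundle on a smooth variety, expanded in local coordinates. One chooses
positive weights $\omega$ which single out the lowest terms of a suitable
basis, and evaluates at the $\kk((t))$-points $t^\omega q_i$; compare
\cite[Lemma 1.2]{lu2}.
\end{itemize}

\begin{lemma}\label{lowest}
Let $f=\sum_{i\in J}t^{\omega_i}c_i\xi^i$, where $J\subset\mathbb Z$,
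$c_i\in\kk[[t]]$, and only finitely many of the integers $\omega_i$ lie
below any given bound. Let $I\subset J$ be a set of $\lambda$ indices with
$\omega_i<\omega_j$ for $i\in I$, $j\notin I$. If $f$ vanishes to order
$\lambda$ at $\xi=1$, then $t$ divides $c_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
We have $\sum t^{\omega_i}c_iP(i)=0$ for every polynomial $P$ of degree
less than $\lambda$. Take $P$ whose roots are all the elements of $I$ but one.
\end{proof}

\section{Simplices of decreasing size}

In this section and the next $n\geq 2$.

\begin{lemma}\label{rough}
There is a constant $c=c(n)\geq n$ with the following property. Let
$V\subset\mon B$ and let $T_1,\ldots,T_r\subset\eta B$ be simplices. If
their length is at most $\dim V-c\eta|B|$ they are independent on $V$. If
it is at least $\dim V+c\eta|B|$ they kill $V$.
\end{lemma}
\begin{proof}
By (a) and~\eqref{corner}, each $T_i$ is independent on any subspace of
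$\mon B$ of dimension greater than $n\eta|B|$. Imposing the $T_i$ in turn
gives the first assertion.

For the second we may assume that $\eta B$ is not a single point, so that
$|\eta B|\leq 2\eta|B|$. Impose the $T_i$ in turn until the dimension is at
most $n\eta|B|$, and replace the remaining space by a limit $\mon S$ as in
(a). The unused simplices have length at least $c\eta|B|$.

Call a box dyadic if its sides are powers of $2$, and let
$b=B(s_1,\ldots,s_n)$ be the largest dyadic box in $\eta B$. A simplex $T$
with $l_i$ elements on the $i$-th axis lies in $B(l_1,\ldots,l_n)$ and
contains the box with sides $\lceil l_i/n\rceil$. So it contains a dyadic
box with at least $(2n)^{-n}|T|$ elements, and we replace $T$ by this box.
Two equal boxes colliding along an axis specialize to the box with that
side doubled. After repeated collisions we have copies of $b$ together
with distinct smaller dyadic boxes, the latter of length less than
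$2^n|b|$. The copies of $b$ therefore have length at least
$((2n)^{-n}c-2^{n+1})\eta|B|$.

Tile $\N^n$ by translates of $b$ and let $S^+$ be the union of the tiles
meeting $S$. It lies in $B(2D_1,\ldots,2D_n)$. If $a\in S^+$, either some
$a_i<s_i-1$ or $(a_i-s_i+1)_i\in S$. Hence
$|S^+|\leq n(1+2^{n-1})\eta|B|$, and for large $c$ there is a copy of $b$
for each tile. Place these copies at the points
$(\lfloor a_i/s_i\rfloor)_i$, $a\in S^+$. Their conditions on $\mon{S^+}$
form an invertible triangular matrix in the Newton basis
$\prod_i\prod_{l<a_i}(x_i-\lfloor l/s_i\rfloor)$. So they kill $\mon S$.
\end{proof}

We write the elements of $\N^n$ as $(\alpha,j)$ with $\alpha\in\N^{n-1}$.
Given $D$ and $\eta$, a simplex is {\em $N$-small} if its elements satisfy
\[
\alpha_i\leq\eta\min\{D,N^{1/(n-1)}\},\qquad j\leq\eta N/D^{n-1}.
\]
A list $T_1,\ldots,T_r$ of simplices is {\em tapering} if each $T_i$ is
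$N_i$-small, where $N_i=|T_i|+\ldots+|T_r|$. If $m\leq\eta D$, a tapering
list of length at least $D^n$ remains tapering when simplices contained
in $\Delta(m)$ are put in front of it.

\begin{proposition}\label{taper}
For $0<\rho<1$ there is $\eta=\eta(n,\rho)>0$ such that, whenever
$B=B(D,\ldots,D,Z)$ and $\rho B\subset S\subset B$, every tapering list of
length $|S|$ kills $\mon S$.
\end{proposition}
\begin{proof}
Order the exponents lexicographically by $(j,|\alpha|,\alpha)$. Let $S[N]$
consist of the first $\lfloor N\rfloor$ elements of $S$, or of all of them if
$N>|S|$. An element $(\alpha,j)\in S$ is preceded by at least
$\rho^nD^{n-1}j$ elements of $\rho B$. It is also preceded by all the
$(\beta,0)$ whose coordinates are less than $\rho\alpha_i/n$. So, with
$\gamma=2n\rho^{-n}$ and $N\geq1$, the set $S[2N]$ lies in the box $B_N$
whose first $n-1$ sides are $\min\{D,\lceil\gamma N^{1/(n-1)}\rceil\}$ and
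whose last side is $\lceil\gamma N/D^{n-1}\rceil$. We have
$|B_N|\leq\gamma'N$ with $\gamma'=(2\gamma)^{n-1}+\gamma$.

Take $\eta=1/(16c\gamma')$, so that $c\eta|B_N|\leq N/16$. An $N$-small
simplex lies in $\eta B_N$. Hence it has at most $\max\{1,N/16\}$ elements.

We prove by descending induction on $i$ that $T_i,\ldots,T_r$ kill
$\mon E$ for every set $E$ with
\[
|E|=N:=N_i,\qquad S[N/2]\subset E\subset S[2N].
\]
The proposition is the case $i=1$, $E=S$. All of $T_i,\ldots,T_r$ are
$N$-small. If $N<16$ they are simple points or empty and we are done.
Otherwise there is $i'>i$ such that $N'=N_{i'}$ lies between $N/8$ and
$N/4$. By lemma~\ref{rough} the simplices $T_i,\ldots,T_{i'-1}$, of length
$N-N'$, kill $\mon{E\setminus S[2N']}$ and are independent on
$\mon{E\setminus S[N'/2]}$. Thus the subspace which they cut out in
$\mon E$ has dimension $N'$, and it projects injectively to $\mon{S[2N']}$
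and surjectively to $\mon{S[N'/2]}$. Its set $E'$ of lowest exponents
therefore satisfies $S[N'/2]\subset E'\subset S[2N']$. We conclude by (b)
and induction.
\end{proof}

\section{Splitting multiple points}

We name the variables $(x,y,z)$, where $x$ stands for the first $n-2$.

\begin{definition}
A finite set $S\subset\N^n$ is {\em $g$-steep} if, together with
$(\beta,j,k)$, it contains $(\beta,j,k-1)$ when $k>0$ and $(\beta,j-1,k+g)$
when $j>0$. Its {\em halves} are
\[
S^0=\{(\beta,i,k):(\beta,2i,k)\in S\},\qquad
S^1=\{(\beta,i,k):(\beta,2i+1,k)\in S\}.
\]
\end{definition}

Call $\theta\in[0,1]$ {\em admissible} if it is rational with odd
denominator, and set
\[
\Delta(\mu,\theta)=\{(\alpha,j)\ :\ j+\tfrac12<\theta(\mu-|\alpha|)\}.
\]
This is a simplex. It is empty for $\theta=0$ and equal to $\Delta(\mu)$ for
$\theta=1$. For $|\alpha|<\mu$ its number of elements over $\alpha$ is the
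integer nearest to $\theta(\mu-|\alpha|)$. So $\Delta(\mu,\theta)$ and
$\Delta(\mu,1-\theta)$ together have as many elements over $\alpha$ as
$\Delta(\mu)$.

\begin{proposition}\label{split}
Let $S$ be $g$-steep and let $\theta_1,\ldots,\theta_r$ be admissible, at most
$g$ of them being different from $0$ and $1$. If the $\Delta(m_i,\theta_i)$
kill $\mon{S^0}$ and the $\Delta(m_i,1-\theta_i)$ kill $\mon{S^1}$, then the
$\Delta(m_i)$ kill $\mon S$.
\end{proposition}
\begin{proof}
Use variables $(x,w,z)$ for the halves. Choose points $q_i=(x_i,w_i,z_i)$ at
which both hypotheses hold, with $w_i\neq0$ and distinct $z_i$. Let $\nu$ be
a common denominator of the $\theta_i$ and put
\[
f(z)=\prod_{0<\theta_i<1}(z-z_i),\qquad w=t^{-2\nu}y\,(y+f(z)).
\]
Since $\deg f\leq g$ and $S$ is $g$-steep, a triangular change of basis shows
that, over $K=\kk((t))$, the elements of $\mon S$ are the polynomials
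\[
\Phi=F(x,w,z)+t^{-\nu}y\,G(x,w,z),\qquad F\in\mon{S^0},\ G\in\mon{S^1}.
\]
We will choose $K$-points $p_i$. Suppose that $\Phi\neq0$ has multiplicity at
least $m_i$ at each $p_i$. Normalize it so that $F,G$ have coefficients in
$\kk[[t]]$ and their reductions $\bar F,\bar G$ modulo $t$ are not both zero.
It is enough to show that $\bar F$ satisfies the conditions
$\Delta(m_i,\theta_i)$ and $\bar G$ the conditions $\Delta(m_i,1-\theta_i)$ at
$q_i$, since this is a contradiction.

If $\theta_i$ is $0$ or $1$, then $f(z_i)\neq0$. The equation
$y(y+f)=t^{2\nu}w$ has two solutions $y$ in power series centred at $q_i$ with
coefficients in $\kk[[t]]$, congruent to $0$ and to $-f$ modulo $t^{2\nu}$. Let
$p_i$ be the point over $q_i$ on the first branch if $\theta_i=1$, and on the
second if $\theta_i=0$. Modulo $t$ we have $\Phi\equiv\bar F$ on the first
branch and $t^\nu\Phi\equiv-f\bar G$ on the second. This gives the assertion.

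Now let $0<\theta=\theta_i<1$. Put $u=y$ and $v=y+f(z)$. Then $uv=t^{2\nu}w$ and
$z=z_i+\psi(v-u)$, where the power series $\psi$ inverts $f$ near $z_i$.
Eliminating the products $uv$ gives
\[
\Phi=\sum_{j\geq0}a_jv^j+t^{-\nu}\sum_{j\geq0}b_ju^{j+1},
\qquad a_j,b_j\in\kk[x,w][[t]].
\]
The contributions of $G$ to $a_j$ and of $F$ to $b_j$ are divisible by
$t^\nu$, so
\begin{equation}\label{branches}
\sum\bar a_jv^j=\bar F(x,w,z_i+\psi(v)),\qquad
\sum\bar b_ju^j=\bar G(x,w,z_i+\psi(-u)).
\end{equation}
Let $s=(1-\theta)\nu$ and $s'=\theta\nu$. Substitute $v=t^{2s}\xi$ and
$u=t^{2s'}w/\xi$, and let $p_i$ be the point $(x,w,\xi)=(x_i,w_i,1)$. Then
\[
t^s\Phi=\sum_{j\geq 0} t^{(2j+1)s}a_j\,\xi^j
+\sum_{j\geq 0} t^{(2j+1)s'}b_jw^{j+1}\,\xi^{-j-1}.
\]
For $|\alpha|<m_i$, the coefficient of $(x-x_i,w-w_i)^\alpha$ in this series
vanishes to order $\lambda=m_i-|\alpha|$ at $\xi=1$. The displayed exponents
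of $t$ which are less than $2\theta(1-\theta)\nu\lambda$ are those with
$j+\frac12<\theta\lambda$ in the first sum and those with
$j+\frac12<(1-\theta)\lambda$ in the second. There are exactly $\lambda$ of
them. By lemma~\ref{lowest}, the $\alpha$-th Taylor coefficient of $\bar a_j$
vanishes for $(\alpha,j)\in\Delta(m_i,\theta)$, and that of $\bar b_jw^{j+1}$
for $(\alpha,j)\in\Delta(m_i,1-\theta)$. The conditions given by a staircase
are unaffected by the units $w^{j+1}$ and by a change of the last coordinate
alone. So~\eqref{branches} completes the proof.
\end{proof}

\begin{lemma}\label{prepare}
Let $B=B(D_1,\ldots,D_n)$ and $V\subset\mon B$ with $\dim V\geq\varepsilon|B|$,
and put $\rho=\varepsilon/(16n\,3^{n-1})$. Let $D,g$ be positive integers with
$1/\rho\leq D\leq\min D_i$ and $gD^n\leq|B|$. By automorphisms of $\kk^n$ and
limits, $V$ can be transformed into $\mon S$, where $S$ is a $g$-steep staircase
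in a box $B'=B(D,\ldots,D,Z)$ such that
\[
|B|\leq|B'|\leq2\cdot3^{n-1}|B|,\qquad \rho B'\subset S^0\cap S^1 .
\]
\end{lemma}
\begin{proof}
Number the variables $x_1,\ldots,x_n$ so that $D_n$ is the largest side. For
$i<n$ let $b=\lceil D_i/D\rceil$, and take $x_i^b-x_n$ and $x_i$ as the new
$i$-th and $n$-th coordinates. A non-zero element of $V$ has order less than
$D_i/b\leq D$ in the first of these and degree less than $(b+1)D_n$ in the
second. Passing to lowest terms in the first, we replace the sides $D_i,D_n$ by
$D,(b+1)D_n$. This multiplies $|B|$ by a factor between $1$ and $3$. Doing so
for all $i<n$ gives a box $B(D,\ldots,D,Z_0)$ with $Z_0\geq gD$. Put $Z=2Z_0$.

The torus, the translations and the substitutions $y\mapsto y+h(z)$ with
$\deg h\leq g$ generate a connected solvable algebraic group. It preserves the
span of the $x^\beta y^jz^k$ with $\beta_i,j<D$ and $k+gj<Z$, and this span
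contains our space. Borel's theorem gives a fixed limit. It has the form
$\mon S$ with $S\subset B'$ a staircase, and $S$ is $g$-steep because
$z^g\partial_y$ preserves $\mon S$. Finally $|S|\geq8n\rho|B'|$, so
$4\rho B'\subset S$ by~\eqref{corner}, and $2\rho D+1\leq4\rho D$.
\end{proof}

\begin{theorem}\label{dense}
For $n\geq2$ and $\varepsilon>0$ there is a constant $C$ with the following
property. Let $B$ be a box with all sides at least $Cm$ and with
$|B|\geq Cm^n\log2m$. Then general points of multiplicities at most $m$ have
maximal rank on every $V\subset\mon B$ with $\dim V\geq\varepsilon|B|$.
\end{theorem}
\begin{proof}
Let $\rho$ be given by lemma~\ref{prepare} for $\varepsilon/4$, let
$\eta=\eta(n,\rho)$, and fix an integer $\Lambda\geq\max\{1/\eta,1/\rho\}$.

\begin{claim}\label{kit}
There is $C_1=C_1(n,\varepsilon)$ such that the following holds for all $m$, with
$D=\Lambda m$. Given at least $C_1\log2m$ integers $\mu_i\in(m/2,m]$ and a positive
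integer $N\leq2D^n$, there are admissible $\theta_i$ for which the
$\Delta(\mu_i,\theta_i)$ form a tapering list of length $N$.
\end{claim}

We may assume that $m$ is a power of $2$ and that the length of the points lies
in $[\dim V,\dim V+m^n)$. Doubling a side of $B$ and enlarging $V$, we may assume
that the length equals $\dim V$. We must show that $V$ is killed. Let
$g=2\lceil C_1\log2m\rceil$. By taking $C$ large we make $gm^n/|B|$ as small as
we wish.

Group the points according to the interval $(2^{k-1},2^k]$ containing their
multiplicity. The groups with fewer than $g$ members have total length at most
$2gm^n\leq\frac12\dim V$. So there is a largest $k$ whose group has at least $g$
members. The points of multiplicity greater than $2^k$ are independent on $V$,
by lemma~\ref{rough} with $1/C$ in place of $\eta$. Replace $V$ by the subspace
they define and $m$ by $2^k$, keeping $g$. Now $\dim V\geq\varepsilon|B|/4$, and
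there are two disjoint sets $I_0,I_1$, each of $g/2$ points with multiplicities
in $(m/2,m]$.

By lemma~\ref{prepare} with $D=\Lambda m$ we may take $V=\mon S$. For large $C$,
\[
|S^0|,\,|S^1|\geq\rho^n|B|\geq gm^n+2D^n .
\]
For $i\in I_1$ choose $\theta_i$ so that the $\Delta(m_i,1-\theta_i)$ form a
tapering list of length $D^n$. The points outside $I_0\cup I_1$ have length at
least $|S^0|$. Give them the value $\theta_i=1$ one at a time, until
\[
N=|S^0|-\sum|\Delta(m_i,\theta_i)|,
\]
summed over the points treated so far, drops below $D^n+m^n$. Then
$D^n\leq N\leq2D^n$. For $i\in I_0$ choose $\theta_i$ so that the
$\Delta(m_i,\theta_i)$ form a tapering list of length $N$, and put $\theta_i=0$ for
the remaining points.

The $\Delta(m_i,\theta_i)$ now have length $|S^0|$, hence the
$\Delta(m_i,1-\theta_i)$ have length $|S^1|$. The first list is tapering when $I_0$
is put last, and the second when $I_1$ is put last. Propositions~\ref{taper}
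and~\ref{split} finish the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{kit}]
It suffices to find, for $\mu\in(m/2,m]$ and $1\leq N\leq2D^n$, an $N$-small
$\Delta(\mu,\theta)$ with at least $c'N$ elements, where $c'=c'(n,\varepsilon)>0$.
Such a simplex has at most $N$ elements, by the proof of proposition~\ref{taper}.
We subtract its length from $N$ and repeat. After $O(\log2m)$ steps we reach zero,
and we set the remaining $\theta_i$ equal to $0$.

If $\eta N\geq D^{n-1}$, let $h=\min\{\mu,\eta N/D^{n-1}\}\geq1$ and choose $\theta$
with $h\leq\theta\mu\leq h+\frac12$. The simplex is $N$-small and has at least $h/4$
elements over each $\alpha$ with $|\alpha|\leq\mu/4$. So its length is at least
$(m/8n)^{n-1}h/4\geq c'N$.

If $\eta N<D^{n-1}$, let $s=\lfloor\min\{\eta N^{1/(n-1)},\mu/4\}\rfloor$ and take
$\theta$ slightly larger than $1/(2\mu-2s)$. Then
$\Delta(\mu,\theta)=\{(\alpha,0):|\alpha|\leq s\}$. This is $N$-small and has at least
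$((s+1)/n)^{n-1}\geq c'N$ elements.
\end{proof}

\section{Systems of small degree in one variable}

Here $x$ is the first variable and our polynomials have degree less than $p$ in
$x$. On them a staircase $T$ imposes the same conditions as its {\em truncation}
$T\cap\{a_1<p\}$. In this section staircases are always truncated, and length and
maximal rank refer to the truncations. We write $T^0\supset\ldots\supset T^{p-1}$
for the slices of $T$ with $a_1=0,\ldots,p-1$.

Permutations $\pi_1,\ldots,\pi_r$ of $\{0,\ldots,p-1\}$ are {\em compatible} if
there are real numbers $\varphi_a$ and $v_i$ such that $\pi_i(a)<\pi_i(a')$ implies
$\varphi_a+av_i<\varphi_{a'}+a'v_i$.

\begin{lemma}\label{slice}
Let $V=\bigoplus_{a<p}x^aV_a$, where the $V_a$ do not involve $x$, and let the $\pi_i$
be compatible. If the slices $T_i^{\pi_i(a)}$ kill $V_a$ for each $a$, then the $T_i$
kill $V$. The same holds for independence.
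\end{lemma}
\begin{proof}
We may take $\varphi_a$ and $v_i$ to be integers. Place $T_i$ at $(t^{v_i},q_i)$ with
$q_i$ general. Let $\sum t^{\varphi_a}x^aF_a$ satisfy the conditions, where the
$F_a\in V_a[[t]]$ are not all divisible by $t$. Substitute $x=t^{v_i}\xi$ and take the
Taylor coefficient of index $\beta$ at $q_i$. It vanishes at $\xi=1$ to order
$\#\{k:\beta\in T_i^k\}$. By lemma~\ref{lowest} the $\beta$-th coefficient of $\bar F_a$
is zero whenever $\beta\in T_i^{\pi_i(a)}$. Hence all $\bar F_a=0$, a contradiction. For
independence, apply this to subspaces of the $V_a$ on which the slices give
bijective maps.
\end{proof}

Recall that a vector $N$ is {\em majorized} by $s$ if their entries have the same sum
and, for each $k$, the sum of the $k$ largest entries of $N$ is at most that of $s$. By
Rado's theorem this means that $N$ lies in the convex hull $P(s)$ of the permutations
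of $s$.

\begin{lemma}\label{balance}
Suppose that $|T_i|\leq h$ for all $i$ and that $(N_a)_a$ is majorized by
$(\sum_i|T_i^a|)_a$. Then there are compatible $\pi_i$ such that
$\sum_i|T_i^{\pi_i(a)}|$ differs from $N_a$ by at most $p^2h$ for every $a$.
\end{lemma}
\begin{proof}
Let $s^i=(|T_i^a|)_a$ and fix distinct numbers $v_i$. By Rado's theorem there are
$u^i\in P(s^i)$ with $\sum u^i=(N_a)_a$. Choose them so as to minimize
$\sum_{i,a}av_iu^i_a$. By linear programming duality there are $\varphi_a$ such that
each $u^i$ minimizes $\sum_a(\varphi_a+av_i)u_a$ on $P(s^i)$. With at most $\binom p2$
exceptional indices $i$, the numbers $\varphi_a+av_i$ are distinct. They then define
$\pi_i$, and $u^i_a=|T_i^{\pi_i(a)}|$. For the exceptional indices define $\pi_i$ by
perturbing $v_i$.
\end{proof}

\begin{corollary}\label{periodic}
Let $B\subset\N^{n-1}$ be a box and let $T_1,\ldots,T_r\subset B\times\N$ be staircases
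of total length $l$. For all sufficiently divisible $k$, this list repeated $k$ times
kills $\mon{B\times\{j<kl/|B|\}}$.
\end{corollary}
\begin{proof}
For $n=1$ this is Hermite interpolation. For $n>1$ let $p$ be the first side of $B$.
Apply lemma~\ref{balance} to the list repeated $k$ times, with $N_a=kl/p$. Some set
$\Pi$ of pairs $(i,\pi)$ is the one used for infinitely many $k$. In the limit we get
numbers $c_{i\pi}\geq0$, indexed by $\Pi$, with
\[
\sum_\pi c_{i\pi}=1\ \text{ for all } i,\qquad
\sum_{i,\pi}c_{i\pi}|T_i^{\pi(a)}|=l/p\ \text{ for all } a .
\]
These conditions also have a rational solution. So some repetition of the list has
compatible permutations giving the same length for every $a$. Now use induction on $n$
and lemma~\ref{slice}.
\end{proof}

For the rest of the section $n=3$.

\begin{proposition}\label{onethin}
Given $m,p$ and $\varepsilon>0$, there are $\delta>0$ and $q_0$ with the following
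property. Let $q'\geq q\geq q_0$ and $V=\bigoplus_{a<p}x^aV_a$, where
$V_a\subset\mon{B(q,q')}$ and
\[
\varepsilon qq'\leq\dim V_a\leq(1+\delta)\dim V_{a'}\quad\text{for all } a,a'.
\]
Then general points of multiplicities at most $m$ have maximal rank on $V$.
\end{proposition}
\begin{proof}
Take $\rho$ from lemma~\ref{prepare} for $n=2$, and $\eta=\eta(2,\rho)$. Let
$D\geq\max\{m/\eta,1/\rho\}$ be an integer, and put
\[
N_1=D^2+p^2m^3,\qquad g=2(pN_1+m^3).
\]
For large $q_0$ the proof of lemma~\ref{prepare} applies to all the $V_a$ at once, in
the variables $y,z$, using a product of Grassmannians. So we may take $V=\mon S$ with
$S$ a $g$-steep set. Its slices are staircases in $B'=B(D,Z)$, where $DZ\leq6qq'$, and
their halves contain $\rho B'$.

Let $A$ be $S^0$ or $S^1$, with slices $A_a$. Then $|A_a|$ differs from $\frac12\dim V_a$
by at most $Z\leq6\dim V_a/(\varepsilon D)$. Choose $\delta$ small and $D$ large, and
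then $q_0$ large. In this way the numbers $N_a=|A_a|-N_1$ are positive and at most
$1+1/(pm^3)$ times their mean.

We show that any list of truncated simplices $T_i=\Delta(\mu_i,\theta_i)$, with
$\mu_i\leq m$ and length at most $|A|-pN_1$, is independent on $\mon A$. Adding simple
points, we may assume that the length is $\sum N_a$. The non-empty slices of $T_i$
strictly decrease. So, if $T_i\neq\emptyset$ and $0<k<p$,
\[
|T_i^0|+\ldots+|T_i^{k-1}|\geq\frac{k|T_i|+1}{p}\geq
\Big(\frac kp+\frac1{pm^3}\Big)|T_i| .
\]
Hence lemma~\ref{balance} applies. The slices which it assigns to $A_a$ have length at
most $|A_a|-D^2$. Followed by simple points they form a tapering list of length $|A_a|$,
so they are independent by proposition~\ref{taper}. Lemma~\ref{slice} gives the assertion.

We may assume that the length of the given points lies in $[\dim V,\dim V+m^3)$. For
$\theta$ slightly larger than $1/(2\mu)$, the simplex $\Delta(\mu,\theta)$ is a simple
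point. Split $g/2$ of the points so that each gives a simple point to $S^1$ and the rest
to $S^0$. Give whole points to $S^0$ until $|S^0|$ exceeds the length assigned to it by a
number $N\in[pN_1,g/2)$. Split $N$ more points so that each gives a simple point to $S^0$,
and give all the remaining points to $S^1$. For large $q_0$ there are enough points to do
this. On each half the other pieces are independent, by the previous paragraph, and the
simple points just produced kill what is left. Proposition~\ref{split} shows that $V$ is
killed.
\end{proof}

If the degree in $y$ is also bounded, there may be no room for proposition~\ref{split}.
We then use a deformation argument.

\begin{proposition}\label{twothin}
Fix $0\leq e_1\leq e_2$ and $p=e_1+1$. For all large $d$, general points of multiplicities
at most $(e_1+e_2)/2$ have maximal rank on every space
\[
V=\bigoplus_{a\leq e_1,\ b\leq e_2}x^ay^b\,\kk[z]_{<l_{ab}},\qquad
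d-e_1-e_2<l_{ab}\leq d+1 .
\]
The bound on $d$ depends only on $e_1$ and $e_2$.
\end{proposition}
\begin{proof}
We may assume $e_1+e_2\geq2$. Let $W=H^0(\p^1\times\p^1,\mathcal O(e_1,e_2))$, with basis
$x^ay^b$, and let $1\leq\mu\leq(e_1+e_2)/2$. A {\em block} of degree $l\geq1$ is a set of
$\mu$-fold points of $\p^1\times\p^1\times\kk$, with distinct coordinates $z$, such that the
submodule of $W[z]$ which they define is complementary to $W[z]_{<l}$. Blocks exist by
corollary~\ref{periodic}. The submodule equals $M(z)W[z]$ for a unique
\[
M(z)=z^l+Rz^{l-1}+\ldots\in\operatorname{End}(W)[z].
\]
We call $R$ the {\em residue} of the block. Contracting the block towards $z_0$ by a factor
$\tau$ replaces $M$ by
\[
M_\tau=\tau^lM\big((z-z_0)/\tau\big)\equiv(z-z_0)^l\Big(1+\frac{\tau R}{z-z_0}\Big)
\pmod{\tau^2}.
\]

\begin{claim}\label{span}
For each $\mu$, the span $\rs$ of the residues of blocks is $\operatorname{End}(W)$.
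\end{claim}

Let $V'$ be defined like $V$ by arbitrary integers $l_{ab}\geq0$, and let $V''$ be defined
by the $l_{ab}+l$. Let $\ns\subset W[z]$ be the submodule given by some general points of
length at least $\dim V'$, and let $z_0$ be general. The spaces $V''\cap M_\tau W[z]$ have
dimension $\dim V'$ for all $\tau$, including $\tau=0$. Modulo $\tau^2$ they are parametrized by
\[
(z-z_0)^l\Big(F+\tau\,\frac{RF(z_0)}{z-z_0}\Big),\qquad F\in V' .
\]
Since $z-z_0$ is invertible on $W[z]/\ns$, adding a block and passing from $V'$ to $V''$ does
not increase the dimension of the kernel. Suppose that the kernel $V'\cap\ns$ contains
$F\neq0$. Then there is a non-zero functional $\chi$ on $W[z]/\ns$ vanishing on $V'$. As $z_0$
runs through any infinite set, the elements $u/(z-z_0)$ with $u\in W$ span $W[z]/\ns$. So for
general $z_0$ the linear form $R\mapsto\chi\big(RF(z_0)/(z-z_0)\big)$ on $\operatorname{End}(W)$
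is not zero. For a block on whose residue it does not vanish, the first order term gives a
non-zero map from the kernel to the cokernel. The dimension of the kernel then drops for
general $\tau$.

For each $\mu$ fix finitely many blocks whose residues span $\operatorname{End}(W)$. Let $k_\mu$
be a common multiple of their numbers of points, and let $l_\mu\dim W$ be the length of $k_\mu$
points of multiplicity $\mu$. Such points can be arranged as copies of any one of the chosen
blocks. So adding them, and raising all the $l_{ab}$ by $l_\mu$, lowers the dimension of the
kernel if it is positive and keeps it zero otherwise.

We may assume that the length of the given points is at least $\dim V$ and exceeds it by a
bounded amount. Remove groups of $k_\mu$ points of equal multiplicity $\mu$, lowering the $l_{ab}$
by $l_\mu$ each time, as long as this is possible with all $l_{ab}\geq0$. At the end either the
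number of points or some $l_{ab}$ is bounded in terms of $e_1,e_2$. In both cases the remaining
space has bounded dimension. For large $d$ the number of groups removed exceeds this
dimension. Putting them back one at a time, we find that $V$ is killed.
\end{proof}

\begin{proof}[Proof of Claim~\ref{span}]
Let $\lambda$ be the diagonal operator with eigenvalue $\max\{\mu-a-b,0\}$ on $x^ay^b$. Near the
coordinate $z_i$ of a point of a block we have
\begin{equation}\label{local}
M=g_i\,(z-z_i)^\lambda K_i(z),
\end{equation}
where $g_i\in\mathrm{SL}_2\times\mathrm{SL}_2$ is constant and $K_i(z_i)$ is invertible. Being a
block is an open condition, so we may vary $z_1$. By~\eqref{local}, the only pole of
$M^{-1}\partial_{z_1}M$ is a simple one at $z_1$, with residue conjugate to $-\lambda$. Expanding
at infinity shows that this residue is $\partial_{z_1}R$. Thus $\rs$ contains an element which is
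not scalar and has non-zero trace. It is now enough to prove that the Lie algebra
$\hh=\{U:[U,\rs]\subset\rs\}$ contains $\mathfrak{sl}(W)$, for then $\rs$ is an ideal of
$\mathfrak{gl}(W)$.

The group $\mathrm{SL}_2\times\mathrm{SL}_2$ permutes the blocks, so $\hh$ contains the image of
its Lie algebra. The weights of $W$ are distinct, so $\hh$ contains the diagonal part of each of
its elements.

Take a block with matrix $M$, and another of degree $l'$ and residue $R'$ contracted towards a
general $z_0$. For general $\tau$ their union is a block. Its matrix is regular at $\tau=0$ and is
congruent modulo $\tau^2$ to
\[
(z-z_0)^{l'}M(z)\Big(1+\frac{\tau R''}{z-z_0}\Big),\qquad R''=M(z_0)^{-1}R'M(z_0).
\]
Indeed this polynomial is monic and, modulo $\tau^2$, divisible on the left by both matrices.
Hence $R''\in\rs$. So $M(z_0)$ normalizes $\rs$, and $(\partial_zM)M^{-1}$ takes its values in
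$\hh$. We may suppose $g_1=1$. By~\eqref{local} the diagonal part of $(\partial_zM)M^{-1}$ has
residue $\lambda$ at $z_1$. Therefore $\lambda\in\hh$.

Grade $W$ by $a+b$. Let $X,Y\in\hh$ be the operators of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ which
raise $a$ and $b$. Then $X^-=[X,\lambda]$ is the restriction of $X$ to degrees less than $\mu$, and
$X^+=X-X^-$ is its restriction to degrees at least $\mu$. Define $Y^\pm$ in the same way. Let
$U=[X^+,Y^-]$ if $e_1>0$, and $U=[Y^+,Y^-]$ if $e_1=0$. This operator vanishes outside degree
$\mu-1$ and has its image in degree $\mu+1$. It is non-zero on $y^{\mu-1}$, because $\mu\leq e_2$,
and $\mu+1\leq e_2$ when $e_1=0$.

Bracketing $U$ with $Y^-$ multiplies it on the right by $Y$, and bracketing with $X^+$ or $Y^+$
multiplies it on the left by $X$ or $Y$, up to sign. The same holds for the resulting operators.
Hence $\hh$ contains the matrix unit sending $1$ to $x^{e_1}y^{e_2}$.

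Using $\lambda$, split $\partial_x$ and $\partial_y$ into their restrictions to degrees greater than
$\mu$ and to degrees at most $\mu$. Bracketing with the former gives the matrix units from $1$ to
all monomials of degree at least $\mu$. Bracketing with the latter gives those from all monomials
of degree at most $\mu$ to $x^{e_1}y^{e_2}$. Exchanging the roles of raising and lowering operators
gives the transposed units. Together they generate $\mathfrak{sl}(W)$.
\end{proof}

\section{Linear systems through any number of points}

\begin{theorem}\label{main}
There are a constant $C$ and a function $d_0(m)$ with the following property. Let
$\ls=\ls_3(d,m_1,\ldots,m_r)$ be in standard form, with $r$ arbitrary, and let $m\geq\max\{1,m_9\}$
be an integer. If $\kappa=0$, then $\dim\ls=\max\{-1,\frac d2-\sum_{i\geq9}m_i\}$. If $\kappa>0$, then
\[
\dim\ls=\max\{-1,\tilde v(\ls)\}
\]
in each of the following cases:
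\begin{itemize}
\item[(i)] $e_1\geq Cm$, $d\kappa\geq Cm^2$ and $e_1e_2\kappa\geq Cm^3\log2m$;
\item[(ii)] $d\geq d_0(m)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $V$ be the space of polynomials defined by the first eight points. If $\kappa=0$ then
$m_1=\ldots=m_8=d/2$. By theorem~\ref{eight}, $V$ consists of the forms of degree $d/2$ in two
quadrics. A further point of multiplicity $m_i$ splits off $m_i$ times the quadric of the pencil
through it. This proves the first formula.

Let $\kappa>0$. Take $p_1,p_2$ to be the points at infinity of the $x$-axis and the $y$-axis, so that
\begin{equation}\label{box}
V\subset\mon{B(e_1+1,e_2+1,d+1)} .
\end{equation}
Truncation at $p=e_1+1$ removes $\binom{t_{1i}+1}{3}$ elements from $\Delta(m_i)$ if $t_{1i}\geq2$, and
none otherwise. By theorem~\ref{eight} it therefore suffices to show that the truncated points
$p_9,\ldots,p_r$ have maximal rank on $V$. By lemma~\ref{bound},
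\begin{equation}\label{lower}
\dim V\geq(e_1+1)e_2\kappa/3200 .
\end{equation}
Moreover $\kappa\geq2d-4m_4$ and $m_1\leq2d-3m_4$, so
\begin{equation}\label{either}
\kappa<d/3\ \Longrightarrow\ e_2\geq e_1\geq d/4 .
\end{equation}

Assume (i), so that no truncation occurs. If $\kappa\geq d/3$, then by~\eqref{lower}
theorem~\ref{dense} applies to~\eqref{box} with an absolute $\varepsilon$.

If $\kappa<d/3$ we need a different box. Let $b=\lceil\sqrt{d/\kappa}\,\rceil$. Specialize the eight
points to distinct points of a smooth curve $E$ of type $(2,2)$ on a smooth quadric $Q$, in such a way
that $\mathcal O_E(2)(-p_1-\ldots-p_8)$ has order exactly $b$. It is enough to prove maximal rank on a
limit $V_0$ of $V$ under this specialization. Regard $V_0$ as a space of sections of
$L=dH-\sum_{i\leq 8} m_iE_i$ on the blow-up of $\p^3$ at the eight points, and keep the names $Q,E$ for the
strict transforms. On $Q$ the curve $E\sim Q_{|Q}$ is anticanonical, with normal bundle of order $b$. So
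$|bE|$ is a Halphen pencil: it is free and its general member $\Gamma$ is smooth and irreducible
(see~\cite[\S2]{cd}).

Choose local coordinates in which $Q=\{x_1=0\}$ and $\Gamma=\{x_1=x_2=0\}$. Let $(a_1,a_2,a_3)$ be the
lexicographically lowest exponent of a section of $L$. Then $a_1\leq d/2$. Next $a_2\leq d/(2b)$, because
$\Gamma$ has type $(2b,2b)$. Finally $a_3\leq(L_{|Q}-a_1E-a_2\Gamma)\cdot\Gamma=b\kappa$. By (c) we may
replace $V_0$ by a subspace of $\mon B$, where
\[
B=B(d+1,\lfloor d/b\rfloor+1,b\kappa+1).
\]
The sides of $B$ are at least $\frac12\sqrt{d\kappa}$, and $e_1e_2\kappa\leq|B|\leq8d^2\kappa$.
By~\eqref{lower} and~\eqref{either}, theorem~\ref{dense} applies again with an absolute $\varepsilon$.

Assume (ii). If $e_1\geq Cm$, then~\eqref{either} shows that (i) holds for large $d$. So we may fix
$e_1<Cm$, and then $\kappa\geq d/3$ for large $d$.

Let $U$ be the space of polynomials in $y,z$ of degree at most $d-e_1$, of degree at most $e_2$ in $y$,
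and with multiplicity at least $m_i$ at the projection of $p_i$ for $3\leq i\leq8$. Define $U'$ in the
same way with degree $d$ and multiplicities $m_i-e_1$. An element of $V$ vanishes to order at least
$m_i-e_1$ along the line through $p_1$ and $p_i$. Hence
\[
\bigoplus_{a\leq e_1}x^aU\subset V\subset\bigoplus_{a\leq e_1}x^aU',\qquad
\dim U'-\dim U\leq7e_1(d+1).
\]
Rescaling $x$ gives a limit $\bigoplus x^aV_a$ of $V$ with $U\subset V_a\subset U'$. By~\eqref{lower}
the mean of the $\dim V_a$ is at least $e_2d/9600$. So proposition~\ref{onethin} applies as soon as $e_2$
exceeds a bound depending only on $m$.

Finitely many pairs $(e_1,e_2)$ remain. Put $p_3$ at infinity on the $z$-axis. The standard form gives
$m_3+m_4\leq e_1+e_2$. Thus the first three points define a space as in proposition~\ref{twothin}, with
$l_{ab}=\min\{e_3,d-a-b\}+1$, and $m_i\leq(e_1+e_2)/2$ for $i\geq4$. For large $d$ the truncated points
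$p_4,\ldots,p_r$ have maximal rank on this space. The formula follows from theorem~\ref{eight} for
three points.
\end{proof}

The second inequality in (i) is needed, and $d_0(m)$ grows at least quadratically.

\begin{example}\label{quadric}
Let $\ls=\ls_3(2k+1,k^8,m)$ with $k=\lfloor m^2/8\rfloor-1$ and $m$ large. The first and third
inequalities of (i) hold, while $d\kappa=8k+4$ is asymptotic to $m^2$. By theorem~\ref{eight} the first
eight points define a space of dimension $2(k+1)(k+2)$, so $\tilde v(\ls)>0$. The restriction of this
space to the quadric through the nine points has dimension $4k+4<\binom{m+1}2$. Hence the conditions of
the ninth point are dependent and $\dim\ls>\tilde v(\ls)$.
\end{example}

\begin{remark}
A non-empty system has fewer than $\binom{d+3}3$ points of positive multiplicity. So there are only
finitely many non-empty systems with $d<d_0(m)$. For any system with at most eight multiplicities
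greater than $m$ one can proceed as follows.
\begin{itemize}
\item[1 -] Replace negative multiplicities by zero and put the multiplicities in decreasing order. If
$d<m_1$ the system is empty.
\item[2 -] If $k=2d-m_1-\ldots-m_4$ is negative, add $k$ to $d,m_1,\ldots,m_4$ and return to step 1.
This Cremona transformation preserves the dimension~\cite{lu} and the bound $m_9\leq m$.
\item[3 -] The system is now in standard form. Its dimension is given by theorem~\ref{main}, unless
$d<d_0(m)$.
\end{itemize}
\end{remark}

\section{Appendix on a lower bound for eight points}

\begin{lemma}\label{bound}
If $\ls=\ls_3(d,m_1,\ldots,m_8)$ is in standard form, then
\[
\dim\ls+1\geq(e_1+1)e_2\kappa/3200 .
\]
\end{lemma}
\begin{proof}
Suppose first that $m_4\leq e_2/10$. Take three planes through $p_1$ which together contain
$p_4,\ldots,p_8$, each with multiplicity $m_4$. This gives
\[
\dim\ls\geq\dim\ls_3(d-3m_4,m_1-3m_4,m_2,m_3).
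\]
Put $p_1,p_2,p_3$ at infinity on the axes. Since $e_3\geq\max\{e_2,d/3\}$, the last system contains
all $x^ay^bz^c$ with $a\leq e_1/5$, $b\leq e_2/5$ and $c\leq d/5$. There are at least
$(e_1+1)e_2d/125$ of these monomials, and $\kappa\leq4d$.

Suppose now that $m_4>e_2/10$, and put $q(\ls)=2d^2-\sum m_i^2$. Then
\[
q(\ls)-m_4\kappa=2d^2-4dm_4-\sum m_i(m_i-m_4)\geq d\,(2d-m_1-\ldots-m_4)\geq0 .
\]
If $e_1=0$ the system consists of cones over plane curves, and counting conditions in the plane gives
$\dim\ls\geq(q(\ls)+\kappa)/2\geq e_2\kappa/20$.

If $e_1>0$, let $\ls^{(k)}$ have degree $d-2k$ and multiplicities $\max\{m_i-k,0\}$, for
$0\leq k\leq\lceil e_1/40\rceil$. As $k\leq\min\{m_4,e_1\}$, these systems are in standard form and have
the same positive $t_{ij}$. For $k<e_1/40$, theorem~\ref{eight} gives
\[
\dim\ls^{(k)}-\dim\ls^{(k+1)}=1+\frac{q(\ls^{(k)})+\kappa(\ls^{(k)})}2
\geq\frac{q(\ls)-2k\kappa}2\geq\frac{e_2\kappa}{40}.
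\]
Summing over $k$ we obtain $\dim\ls+1\geq e_1e_2\kappa/1600$, which suffices.
\end{proof}

\end{document}
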